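\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Hol}{\operatorname{Hol}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Degenerate subdomains are Bloch]{A short proof that degenerate subdomains of the unit disk are Bloch}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a subdomain of the unit disk $\Delta$ that contains hyperbolic disks of arbitrarily large radius. Keen and Lakic proved that there are holomorphic maps $f_n:\Delta\to X$ for which the compositions $F_n=f_1\circ\cdots\circ f_n$ have a non-constant limit function. We give a proof in a few lines. The $f_n$ are explicit quadratic rational maps, each unchanged by a M\"obius involution. The involutions cancel in $F_n$, and the chain rule at the origin finishes the argument.
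\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $X$ be a subdomain of the unit disk $\Delta$, and write $\Hol(\Delta,X)$ for the set of holomorphic maps from $\Delta$ into $X$. Each sequence $f_1,f_2,\ldots$ in $\Hol(\Delta,X)$ generates an \emph{iterated function system}
\[
F_n=f_1\circ f_2\circ\cdots\circ f_n .
\]
The $F_n$ are uniformly bounded, so Montel's theorem provides subsequences that converge locally uniformly. Their limits are the \emph{accumulation points} of the system. The domain $X$ is called \emph{degenerate} if no system generated in this way has a non-constant accumulation point.

The model for results on degeneracy is the iteration of a single map.

\medskip
\noindent\textbf{The Denjoy--Wolff Theorem.}
\emph{If $f\in\Hol(\Delta,\Delta)$ is not an automorphism, then its iterates tend locally uniformly to a point of $\overline{\Delta}$.}
\medskip

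Gill and Lorentzen allowed the map to vary, at the price of restricting its range.

\medskip
\noindent\textbf{Theorem GL} (\cite{Gi}, \cite{Lo})\textbf{.}
\emph{If $X$ is relatively compact in $\Delta$, then every system generated by maps in $\Hol(\Delta,X)$ tends locally uniformly to a constant.}
\medskip

Beardon, Carne, Minda and Ng found a weaker condition that still forces degeneracy. Let $\rho$ be the hyperbolic distance in $\Delta$, and let $D(a,R)$ be the open $\rho$-disk with center $a$ and radius $R$.

\begin{definition}
The domain $X$ is a \emph{$\rho$-Bloch subdomain} of $\Delta$ if the radii of the disks $D(a,R)$ contained in $X$ are bounded.
\end{definition}

\noindent\textbf{Theorem BCMN} (\cite{BCMN})\textbf{.}
\emph{Every $\rho$-Bloch subdomain of $\Delta$ is degenerate.}
\medskip

The converse is the main theorem of Keen and Lakic \cite{KL}. In Section~\ref{sec:construction} we give a new proof of it.

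\begin{thm}[Keen--Lakic]\label{thm:main}
A subdomain $X$ of $\Delta$ that is not $\rho$-Bloch is not degenerate.
\end{thm}

The proof in \cite[Section 2]{KL} composes universal covering maps of $X$ with Blaschke products of degree two, and pulls a pair of points back through the resulting maps. The maps are chosen recursively so that both points stay in $X$ and at a bounded distance from each other. This takes two asymptotic lemmas, one comparing the hyperbolic metrics of $X$ and $\Delta$, and one locating the preimages of a point under the Blaschke product.

We keep the central idea of Keen and Lakic, which is to use a Blaschke product with one zero at the origin and the other at the center of a large disk in $X$, and to make the successive losses form a convergent product. The symmetry of this Blaschke product also appears, for a single fiber, in the proof of their second lemma. Our change is to replace the covering maps by M\"obius maps onto the large disks themselves. The symmetry then makes the composition collapse exactly, and a single derivative can be computed in place of following two points. The covering maps, the metric of $X$, the two asymptotic lemmas and the recursive choice are no longer needed. A related cancellation, in which a periodic first map absorbs a sequence of translations, occurs in an example of Abate and Christodoulou \cite[Section 4]{AC}.

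The last two sections contain complements that play no part in the proof of Theorem~\ref{thm:main}. In Section~\ref{sec:convergence} we show that the same construction gives convergence of the whole system, with a limit close to any given map.

\begin{thm}\label{thm:approx}
Let $X$ be a subdomain of $\Delta$ that is not $\rho$-Bloch. Given a non-constant $g\in\Hol(\Delta,X)$, a compact set $K\subset\Delta$ and $\epsilon>0$, some system generated by maps in $\Hol(\Delta,X)$ converges locally uniformly to a non-constant function $F$ with $|F-g|<\epsilon$ on $K$.
\end{thm}

Our maps for Theorem~\ref{thm:main} are rational of degree two. In Section~\ref{sec:univalent} we check that the degree cannot be lowered.

\begin{prop}\label{prop:univalent}
If $X\neq\Delta$, then a system generated by univalent maps in $\Hol(\Delta,X)$ has only constant accumulation points.
\end{prop}

Testing for constant limits by a product of derivatives is a standard device; see \cite[Theorem 2.1]{BEFRS} and \cite{AS}. Convergence of compositions of maps close to the identity, which underlies Section~\ref{sec:convergence}, is studied in \cite{CS}. For further work on Bloch subdomains see \cite{AC}, \cite{Br} and \cite{KL2}. The books \cite{Ab} and \cite{KLbook} also treat random iteration. We have not been able to consult them, and the comparison above is with the argument of \cite{KL}, the only earlier proof of Theorem~\ref{thm:main} that we know.

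\section{An explicit system with non-constant limits}\label{sec:construction}

For $a\in\Delta$ let
\[
\varphi_a(z)=\frac{a-z}{1-\overline{a}z}.
\]
This is an automorphism of $\Delta$ with $\varphi_a(0)=a$ and $\varphi_a\circ\varphi_a=\mathrm{id}$. Being a $\rho$-isometry, it maps $r\Delta=\{|z|<r\}$ onto $D(a,\rho(0,r))$ for $0<r<1$. The only preparation we need is that large disks in $X$ can be centered far from the origin.

\begin{lemma}\label{lem:centers}
If $X$ is not $\rho$-Bloch and $0<r<1$, then $\varphi_a(r\Delta)\subset X$ for some $a\in\Delta$ with $|a|\geq r$.
\end{lemma}

\begin{proof}
Put $R=\rho(0,r)$ and take a disk $D(p,2R)\subset X$. Move $p$ radially outward by hyperbolic distance $R$ (in any direction if $p=0$) to a point $a$. Then $\rho(0,a)\geq R$, so $|a|\geq r$, and $\varphi_a(r\Delta)=D(a,R)\subset D(p,2R)$.
\end{proof}

\noindent\textbf{Theorem~\ref{thm:main}.}
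\emph{A subdomain $X$ of $\Delta$ that is not $\rho$-Bloch is not degenerate.}

\begin{proof}
Fix numbers $r_n\in(0,1)$ with $\prod_{n\geq1}r_n>0$. By Lemma~\ref{lem:centers} there are points $a_n$ with $|a_n|\geq r_n$ such that $\varphi_n:=\varphi_{a_n}$ maps $r_n\Delta$ into $X$. Define
\begin{equation}\label{eq:maps}
B_n(z)=r_n\,z\,\varphi_{n+1}(z),\qquad f_n=\varphi_n\circ B_n .
\end{equation}
Since $|B_n|<r_n$ on $\Delta$, we have $f_n\in\Hol(\Delta,X)$.

Substituting $\varphi_{n+1}(z)$ for $z$ interchanges the two factors $z$ and $\varphi_{n+1}(z)$ in $B_n$. Hence $B_n\circ\varphi_{n+1}=B_n$, and
\begin{equation}\label{eq:collapse}
\begin{aligned}
F_n&=\varphi_1\circ(B_1\circ\varphi_2)\circ\cdots\circ(B_{n-1}\circ\varphi_n)\circ B_n\\
&=\varphi_1\circ B_1\circ\cdots\circ B_n .
\end{aligned}
\end{equation}
Now $B_k(0)=0$ and $B_k'(0)=r_ka_{k+1}$, so the chain rule gives, for every $n$,
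\[
|F_n'(0)|=|\varphi_1'(0)|\prod_{k=1}^{n}r_k|a_{k+1}|
\;\geq\;|\varphi_1'(0)|\prod_{k=1}^{\infty}r_k^2\;>\;0 .
\]
By Montel's theorem the system has an accumulation point $F$. Derivatives converge under locally uniform convergence, so $F'(0)\neq0$ and $F$ is not constant.
\end{proof}

\section{Convergence of the whole system}\label{sec:convergence}

We first recall a standard consequence of the Schwarz lemma.

\begin{lemma}\label{lem:schwarz}
If $h\in\Hol(\Delta,\Delta)$, $h(0)=0$ and $h'(0)=\lambda\in(0,1)$, then
\[
|h(z)-z|\leq\frac{2(1-\lambda)}{1-|z|}\qquad(z\in\Delta).
\]
\end{lemma}

\begin{proof}
The function $u(z)=h(z)/z$ maps $\Delta$ into $\Delta$, and $u(0)=\lambda$. So $u=(\lambda+v)/(1+\lambda v)$ with $|v(z)|\leq|z|$, and $1-u=(1-\lambda)(1-v)/(1+\lambda v)$. The bound follows.
\end{proof}

\noindent\textbf{Theorem~\ref{thm:approx}.}
\emph{Let $X$ be a subdomain of $\Delta$ that is not $\rho$-Bloch. Given a non-constant $g\in\Hol(\Delta,X)$, a compact set $K\subset\Delta$ and $\epsilon>0$, some system generated by maps in $\Hol(\Delta,X)$ converges locally uniformly to a non-constant function $F$ with $|F-g|<\epsilon$ on $K$.}

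\begin{proof}
Take $r_n$, $a_n$ and $B_n$ as in \eqref{eq:maps}, and multiply each $B_n$ by a constant of modulus one so that $B_n'(0)>0$. We still have $|B_n|<r_n$ and $B_n\circ\varphi_{n+1}=B_n$. Put $f_1=g\circ B_1$ and $f_n=\varphi_n\circ B_n$ for $n\geq2$. As in \eqref{eq:collapse},
\[
F_n=g\circ B_1\circ\cdots\circ B_n .
\]
Set $F_0=g$ and $P_n=\prod_{k>n}r_k^2$. For $m>n\geq0$ we have $F_m=F_n\circ h$, where $h=B_{n+1}\circ\cdots\circ B_m$ fixes $0$ and satisfies $P_n\leq h'(0)<1$.

Let $0<s<1$. The map $h$ sends the disk $\{|z|\leq s\}$ into itself, and on this disk $|F_n'|\leq1/(1-s)$ by Cauchy's estimate. Lemma~\ref{lem:schwarz} therefore gives
\[
|F_m(z)-F_n(z)|\leq\frac{2(1-P_n)}{(1-s)^2}\qquad(|z|\leq s).
\]
Since $P_n\to1$, the system converges locally uniformly to some $F$. The case $n=0$ shows that $|F-g|\leq2(1-P_0)/(1-s)^2$ for $|z|\leq s$. Fix $s$ so that this disk contains $K$. As $g$ is not constant on the disk, choosing the $r_n$ with $P_0$ close enough to $1$ makes $F$ non-constant and $|F-g|<\epsilon$ on $K$.
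\end{proof}

\section{Univalent systems have constant limits}\label{sec:univalent}

When $X\neq\Delta$, the failure of injectivity in \eqref{eq:maps} is unavoidable.

\medskip
\noindent\textbf{Proposition~\ref{prop:univalent}.}
\emph{If $X\neq\Delta$, then a system generated by univalent maps in $\Hol(\Delta,X)$ has only constant accumulation points.}

\begin{proof}
Let $F_{n_k}\to F$ locally uniformly, and pick $b\in\Delta\setminus X$. Since $F_{n_k}$ is injective and $F_{n_{k+1}}(\Delta)\subset F_{n_k}(X)$, the function $F_{n_{k+1}}-F_{n_k}(b)$ has no zero in $\Delta$. These functions tend to $F-F(b)$, which vanishes at $b$. By Hurwitz's theorem it vanishes identically.
\end{proof}

We close by combining Theorems~\ref{thm:main} and~\ref{thm:approx} with Theorem BCMN.

\begin{cor}
For a subdomain $X$ of $\Delta$ the following are equivalent.
\begin{enumerate}
\item $X$ is not $\rho$-Bloch.
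\item Some system generated by maps in $\Hol(\Delta,X)$ has a non-constant accumulation point.
\item Some system generated by maps in $\Hol(\Delta,X)$ converges locally uniformly to a non-constant function.
\end{enumerate}
\end{cor}

\end{document}
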